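\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\op}{\mathrm{op}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Scott}{\sigma\mathrm{Filt}}
\newcommand{\CompOrd}{\mathsf{CompOrd}}
\newcommand{\sSh}{\mathrm{s\text{-}Sh}^{A}_{\Omega}}
\newcommand{\dd}{{\Downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\RegEpi}{RegEpi}
\DeclareMathOperator{\Equiv}{Equiv}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
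\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Soft Sheaf Representations over Continuous Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gehrke and van Gool described the soft sheaf representations of an algebra over a stably compact space in terms of commuting congruences. Abbadini and Reggio extended this description to stably continuous lattices, and to regular categories in which directed colimits commute with finite limits.

We classify soft sheaf representations with no assumption of stability, regularity, or exactness of colimits. The base is any continuous lattice, and the values lie in any complete category with a proper factorisation system. Commutation of congruences is replaced by a patching condition along the way-below relation. We then give a necessary and sufficient condition for the earlier form of the classification to hold over all spectral spaces. In Barr-exact Mal'cev categories the same condition governs all continuous lattices, and in Abelian categories it is the axiom AB5.

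As an application, we determine all soft sheaf representations over stably compact spaces in the dual of the category of compact ordered spaces, a case left open by Abbadini and Reggio.
\end{abstract}

\maketitle

\section{Introduction}
The link between sheaf representations of an algebra $A$ and distributive lattices of commuting congruences on $A$ goes back to the 1970s, see e.g.\ \cite{Davey,Wolf}. Gehrke and van Gool~\cite[Theorem~3.10]{GvG} turned it into a bijection: the \emph{soft} sheaf representations of $A$ over a stably compact space correspond to the frame homomorphisms from the co-compact dual frame into a frame of commuting congruences on $A$. Here a sheaf is soft if its sections over compact saturated sets extend to global ones.

The most general version of this result known to us is due to Abbadini and Reggio \cite[Theorem~6.31]{AR}. Let $A$ be an object of a bicomplete category $\C$, let $L$ be a continuous lattice, and assume that:
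\begin{enumerate}[label=(\roman*)]
\item $\C$ is regular;
\item directed colimits commute with finite limits in $\C$;
\item $L$ is stably continuous.
\end{enumerate}
Their theorem identifies the soft sheaf representations of $A$ over $L$ with those maps from the Scott-open filters on $L$ to the quotients of $A$ that preserve finite infima and arbitrary suprema and have pairwise ker-commuting values. The proof passes through an equivalence between sheaves and $\K$-sheaves, i.e.\ sheaves defined on compact sets. For $\infty$-categorical equivalences of this kind, see \cite[\S7.3.4]{Lurie} and the more recent \cite{Aoki,Lehner}. Hypothesis (ii) excludes $\mathrm{C}^*$-algebras, as well as the dual of compact ordered spaces, which is a motivating example in~\cite{AR}. Hypothesis (iii) excludes every base space that is non-compact or non-coherent.

In this article we remove all three hypotheses. We record a sheaf by the images of $A$ over \emph{open} sets rather than compact ones. For a Barr-exact category, the outcome is that soft sheaf representations of $A$ correspond to families $(\theta_x)_{x\in L}$ of equivalence relations on $A$ such that
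\[
\theta_{\bigvee S}=\bigwedge_{x\in S}\theta_x,
\qquad
\theta_{x\wedge y}\leq\theta_{x'}\circ\theta_{y'}\ \text{ whenever } x'\ll x,\ y'\ll y,
\qquad
A\cong\lim_{x\ll\top}A/\theta_x .
\]
Our main result, Theorem~\ref{t:main}, establishes this in a form that is valid in every complete category with a proper factorisation system, hence in every complete well-powered category. No colimits are needed. The extension to non-stable bases appears to be new even for finitary algebras.

The change of form cannot be avoided. Without (ii), the conclusion of \cite[Theorem~6.31]{AR} fails for compact Abelian groups over a convergent sequence; without (iii), it fails for rings over an interval with two origins. It is therefore natural to ask exactly when the earlier form survives. We give a sufficient condition, strictly weaker than (ii), that works over all continuous lattices (Theorem~\ref{t:sufficient}). We give a necessary and sufficient condition over spectral spaces (Theorem~\ref{t:sharp}), and over all continuous lattices when $\C$ is Barr-exact and Mal'cev (Corollary~\ref{c:malcev}).

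Several ingredients have precedents. The presheaf $x\mapsto A/\theta_x$ belongs to the classical theory~\cite{Davey}, and patching properties are central to the global subdirect products of Krauss and Clark~\cite{KC}. Softness was phrased through the way-below relation by Henry \cite[Definition~2.5]{Henry}, for locally compact regular locales. The glue-then-extend argument in Proposition~\ref{p:sheaf-to-map} is adapted from \cite[Proposition~3.5]{GvG}.

\subsection*{Outline}
Section~\ref{s:prelim} collects background material, and Section~\ref{s:soft} introduces softness without colimits. The classification is proved in Section~\ref{s:patching}. In Section~\ref{s:compact} it is translated into the language of Scott-open filters and compared with the theorem of Abbadini and Reggio. Section~\ref{s:examples} contains applications and counterexamples.

\subsection*{Notation and terminology}
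Directed sets are non-empty, and a \emph{directed family} in a preorder is a monotone map from a small directed poset. Infima and suprema in preorders are understood up to isomorphism. For a functor $F\colon L^\op\to\C$ and $y\leq x$, the restriction arrow is written $F_{x,y}\colon F(x)\to F(y)$. The frame of opens of a space $Y$ is $\Omega(Y)$. Numbered references to \cite{AR} follow the arXiv version.

\section{Preliminaries on Quotients and Continuous Lattices}\label{s:prelim}

\subsection{Factorisation systems}
Let $\C$ be a complete category with a \emph{proper factorisation system} $(\E,\M)$, that is, an orthogonal factorisation system in which $\E$ consists of epimorphisms and $\M$ of monomorphisms~\cite{FK}. The class $\M$ contains the regular monomorphisms and is closed under composition and products, and $gf\in\M$ implies $f\in\M$. In a complete well-powered category, one such system is (extremal epi, mono).

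Write $\E(A)$ for the class of arrows in $\E$ with domain $A$, preordered by setting $f\leq g$ when $g$ factors through $f$. Its least elements are the isomorphisms.

\begin{lemma}\label{l:inf-sup}
Let $(f_i\colon A\to B_i)_{i\in I}$ be a small family in $\E(A)$.
\begin{enumerate}[label=(\alph*)]
\item The family has an infimum. A lower bound $f\colon A\to B$ is an infimum if, and only if, the induced arrow $B\to\prod_iB_i$ is in $\M$.
\item If the family is directed and $\colim_iB_i$ exists, then $A\to\colim_iB_i$ is in $\E$ and is a supremum of the family.
\end{enumerate}
\end{lemma}
\begin{proof}
By orthogonality, the $\E$-part of $A\to\prod_iB_i$ is a greatest lower bound. Item (a) follows by uniqueness of factorisations. For (b), factor $A\to\colim_iB_i$ as $me$ with $e\in\E$ and $m\in\M$. Each colimit injection factors through $m$ by orthogonality, so $m$ is split epic and hence invertible. An upper bound of the $f_i$ yields a cocone on the $B_i$, because the $f_i$ are epic, and so it factors through the colimit.
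\end{proof}

\subsection{Regular categories}
A regular category will always carry the system (regular epi, mono), and we then write $\RegEpi A$ for $\E(A)$. Taking kernel pairs gives an order embedding $\ker$ of $\RegEpi A$ into the poset $\Equiv A$ of equivalence relations on $A$, and it sends infima to intersections. The category is \emph{Barr-exact} if $\ker$ is always surjective, and \emph{Mal'cev} if any two equivalence relations on the same object commute~\cite{CKP}.

We shall reason with generalised elements $a\colon T\to A$. A statement holds \emph{locally} if it holds after precomposition with a regular epimorphism onto $T$. Generalised elements lift locally along regular epimorphisms, and an arrow that locally factors through a monomorphism factors through it. A pair $(a,b)$ lies in a composite relation $R\circ S$ precisely when, locally, there is $c$ with $(a,c)\in R$ and $(c,b)\in S$.

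Following \cite[Definition~3.6]{AR}, we say that $f,g\in\RegEpi A$ \emph{ker-commute} if $\ker f\circ\ker g=\ker h$ for some $h\in\RegEpi A$. In this case $h$ is a supremum $f\vee g$, and taking converses shows that $\ker g\circ\ker f=\ker h$ too. In a Barr-exact Mal'cev category, all pairs ker-commute.

\subsection{Continuous lattices}
Let $L$ be a continuous lattice~\cite{GHK}, and put $\dd x=\{x'\mid x'\ll x\}$. This lower set is closed under finite joins and has supremum $x$. The relation $\ll$ interpolates, and $\dd\bigvee D=\bigcup_{d\in D}\dd d$ for directed $D$. The poset $\Scott(L)$ of Scott-open filters has greatest element $L$; its binary infima are intersections and its directed suprema are unions. If $Y$ is sober, then $\Scott(\Omega(Y))$ is dual to the poset of compact saturated subsets of $Y$, by the Hofmann--Mislove theorem.

The following standard facts can be found in \cite[Section~5]{AR}.

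\begin{lemma}\label{l:filters}
Let $x,x',y\in L$ and $k,k',n\in\Scott(L)$.
\begin{enumerate}[label=(\alph*)]
\item If $x'\ll x$, there is $l\in\Scott(L)$ with $x\in l\subseteq\up x'$.
\item If $x\in k$, then $k$ contains an element way below $x$.
\item $\Scott(L)$ is a domain, in which $k'\ll k$ if and only if $k'\subseteq\up z$ for some $z\in k$.
\item If $x\vee y\in n$, there are $l,l'\in\Scott(L)$ with $x\in l$, $y\in l'$ and $l\cap l'\subseteq n$.
\end{enumerate}
\end{lemma}

We say that $\ll$ \emph{respects binary meets} if $x\ll y$ and $x\ll z$ imply $x\ll y\wedge z$. In this case, by~(b), the filter $\up\{x\wedge y\mid x\in k,\,y\in l\}$ is Scott-open whenever $k$ and $l$ are, and so it is their supremum $k\vee l$. The lattice is \emph{stably continuous} if, in addition, $\top\ll\top$.

\section{Soft $\Omega$-sheaves}\label{s:soft}
In this section and the next, $\C$ is a complete category with a proper factorisation system $(\E,\M)$, $A$ is an object of $\C$, and $L$ is a continuous lattice.

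\begin{definition}
An \emph{$\Omega$-sheaf} on $L$ is a functor $F\colon L^\op\to\C$ such that:
\begin{enumerate}[label=($\Omega$\arabic*)]
\item the arrow from $F(\bot)$ to the terminal object is in $\M$;
\item $F(x\vee y)\to F(x)\times_{F(x\wedge y)}F(y)$ is invertible for all $x,y\in L$;
\item $F(\bigvee D)\to\lim_{d\in D}F(d)$ is invertible for all directed $D\subseteq L$.
\end{enumerate}
\end{definition}

When $\M$ is the class of monomorphisms, this is \cite[Definition~6.10]{AR}. On a frame, the ordinary sheaves are the $\Omega$-sheaves for which $F(\bot)$ is terminal \cite[Proposition~6.14]{AR}.

\begin{lemma}\label{l:separated}
If $F$ is an $\Omega$-sheaf and $S\subseteq L$, then $F(\bigvee S)\to\prod_{x\in S}F(x)$ is in $\M$.
\end{lemma}
\begin{proof}
The arrow from a limit to the corresponding product is a regular monomorphism. So the finite case follows by induction from ($\Omega$1) and ($\Omega$2). In general, let $D$ be the set of finite joins of elements of $S$, and write each $d\in D$ as $\bigvee S_d$ with $S_d\subseteq S$ finite. By ($\Omega$3) and the finite case, the composite
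\[
\textstyle F(\bigvee S)\to\prod_{d\in D}F(d)\to\prod_{d\in D}\prod_{x\in S_d}F(x)
\]
is in $\M$. It factors through the arrow in the statement, which is therefore in $\M$.
\end{proof}

Consider an $\Omega$-sheaf $F$ and an arrow $\phi\colon A\to F(\top)$. Put $\phi_x=F_{\top,x}\,\phi$ and take its factorisation
\[
A\xrightarrow{\ q_\phi(x)\ }Q(x)\xrightarrow{\ m_x\ }F(x),\qquad q_\phi(x)\in\E,\quad m_x\in\M.
\]
By orthogonality, $q_\phi\colon L^\op\to\E(A)$ is monotone, $Q$ is a functor, and $m$ is natural.

\begin{definition}\label{d:soft}
The pair $(F,\phi)$ is \emph{dense} if, whenever $x'\ll x$, there is an arrow $\pi_{x,x'}\colon F(x)\to Q(x')$ with
\[
F_{x,x'}=m_{x'}\,\pi_{x,x'}.
\]
The $\Omega$-sheaf $F$ is \emph{soft} if $(F,\mathrm{id})$ is dense. A \emph{soft representation} of $A$ over $L$ is a dense pair $(F,\phi)$ with $\phi$ invertible.

A morphism $(F,\phi)\to(G,\psi)$ is a natural transformation $\alpha\colon F\Rightarrow G$ with $\alpha_\top\phi=\psi$. The category of soft representations of $A$ over $L$ is denoted by $\sSh(L,\C)$.
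\end{definition}

Since $m_{x'}$ is monic, the arrows $\pi_{x,x'}$ are unique. For the same reason, if $x''\leq x'\ll x\leq y$ then
\begin{equation}\label{e:pi}
Q_{x',x''}\,\pi_{x,x'}=\pi_{x,x''},\qquad
\pi_{x,x'}\,F_{y,x}=\pi_{y,x'},\qquad
\pi_{x,x'}\,m_x=Q_{x,x'}.
\end{equation}

The next result shows that Definition~\ref{d:soft} agrees with \cite[Definition~6.24]{AR} whenever the latter applies.

\begin{proposition}\label{p:soft-colim}
Suppose that $\C$ has directed colimits. Then $(F,\phi)$ is dense if, and only if, the canonical arrow $A\to\colim_{x\in k}F(x)$ is in $\E$ for every $k\in\Scott(L)$. In that case, this arrow is a supremum of $\{q_\phi(x)\mid x\in k\}$.
\end{proposition}
\begin{proof}
Suppose that $(F,\phi)$ is dense. Given $x\in k$, choose $x'\in k\cap\dd x$ and compose $\pi_{x,x'}$ with the injection $Q(x')\to\colim_kQ$. By~\eqref{e:pi}, these composites do not depend on $x'$ and form a cocone. The resulting arrow $\colim_kF\to\colim_kQ$ is inverse to the one induced by $m$, since $m_{x'}\pi_{x,x'}=F_{x,x'}$ and $\pi_{x,x'}m_x=Q_{x,x'}$. Now apply Lemma~\ref{l:inf-sup}(b).

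Conversely, let $x'\ll x$ and choose $k$ with $x\in k\subseteq\up x'$. Restriction to $x'$ induces an arrow $r\colon\colim_kF\to F(x')$, through which $F_{x,x'}$ factors. Precomposing $r$ with the $\E$-arrow $A\to\colim_kF$ gives $m_{x'}q_\phi(x')$. By orthogonality, $r$ factors through $m_{x'}$.
\end{proof}

\section{Patching Maps and Soft Sheaf Representations}\label{s:patching}
A monotone map $q\colon L^\op\to\E(A)$ determines a functor $Q\colon L^\op\to\C$, where $Q(x)$ is the codomain of $q(x)$. We shall characterise the maps that arise from dense pairs.

\begin{definition}
A monotone map $q\colon L^\op\to\E(A)$ is a \emph{patching map} if:
\begin{enumerate}[label=(P\arabic*)]
\item $q(\bigvee S)$ is an infimum of $\{q(x)\mid x\in S\}$, for every $S\subseteq L$;
\item whenever $x'\ll x$ and $y'\ll y$, the restriction arrow
\[
Q(x)\times_{Q(x\wedge y)}Q(y)\to Q(x')\times Q(y')
\]
factors through $Q(x'\vee y')\to Q(x')\times Q(y')$.
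\end{enumerate}
It is \emph{complete} if $A\to\lim_{x\ll\top}Q(x)$ is invertible. Patching maps are preordered pointwise.
\end{definition}

If $\top\ll\top$, completeness just says that $q(\top)$ is invertible. By Lemma~\ref{l:inf-sup}(a), condition (P1) says that each $Q(\bigvee S)\to\prod_{x\in S}Q(x)$ is in $\M$. In particular, the factorisation in (P2) is unique.

\begin{lemma}\label{l:regular}
If $\C$ is regular and $q$ satisfies \textup{(P1)}, then \textup{(P2)} is equivalent to:
\begin{enumerate}[label=\textup{(P2$'$)}]
\item $\ker q(x\wedge y)\leq\ker q(x')\circ\ker q(y')$ whenever $x'\ll x$ and $y'\ll y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Locally, the generalised elements of $Q(x)\times_{Q(x\wedge y)}Q(y)$ are the pairs $(q(x)a,q(y)b)$ with $(a,b)\in\ker q(x\wedge y)$. Such a pair restricts to $(q(x')a,q(y')b)$. The latter factors through the monomorphism $Q(x'\vee y')\to Q(x')\times Q(y')$ if, and only if, locally there is $c$ with $q(x')c=q(x')a$ and $q(y')c=q(y')b$. This means that $(a,b)\in\ker q(x')\circ\ker q(y')$.
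\end{proof}

\begin{proposition}\label{p:sheaf-to-map}
If $(F,\phi)$ is a dense pair, then $q_\phi$ is a patching map.
\end{proposition}
\begin{proof}
The composite $Q(\bigvee S)\to F(\bigvee S)\to\prod_{x\in S}F(x)$ is in $\M$ by Lemma~\ref{l:separated}. It factors through $Q(\bigvee S)\to\prod_{x\in S}Q(x)$, so (P1) holds.

For (P2), let $s\colon T\to Q(x)$ and $t\colon T\to Q(y)$ agree in $Q(x\wedge y)$. By ($\Omega$2), there is $u\colon T\to F(x\vee y)$ restricting to $m_xs$ and $m_yt$. As $x'\vee y'\ll x\vee y$, we can form
\[
v=\pi_{x\vee y,\,x'\vee y'}\,u\colon T\to Q(x'\vee y').
\]
By~\eqref{e:pi}, the restriction of $v$ to $x'$ is $\pi_{x\vee y,x'}u=\pi_{x,x'}m_xs=Q_{x,x'}s$. Likewise, its restriction to $y'$ is $Q_{y,y'}t$.
\end{proof}

\begin{proposition}\label{p:map-to-sheaf}
Let $q$ be a patching map. Then
\[
F(x)=\lim_{x'\ll x}Q(x')
\]
defines an $\Omega$-sheaf, and the canonical arrow $\phi\colon A\to F(\top)$ makes $(F,\phi)$ a dense pair with $q_\phi\cong q$.
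\end{proposition}
\begin{proof}
For $y\leq x$, the arrow $F_{x,y}$ is induced by the inclusion $\dd y\subseteq\dd x$. Let $p_{x,x'}\colon F(x)\to Q(x')$ be the projections, and define a natural transformation $\eta\colon Q\Rightarrow F$ by $p_{x,x'}\eta_x=Q_{x,x'}$. Applying (P1) to $S=\dd x$ shows that $\eta_x\in\M$. Moreover,
\begin{equation}\label{e:eta}
F_{x,x'}=\eta_{x'}\,p_{x,x'}\qquad\text{for all }x'\ll x,
\end{equation}
since for each $x''\ll x'$ both sides compose with $p_{x',x''}$ to give $p_{x,x''}$. As $\phi_x=\eta_xq(x)$ is an $(\E,\M)$-factorisation, we get $q_\phi\cong q$, and \eqref{e:eta} gives density. It remains to check that $F$ is an $\Omega$-sheaf.

Since $F(\bot)=Q(\bot)$, condition ($\Omega$1) is (P1) for the empty set. If $D$ is directed, then $\dd\bigvee D$ is the directed union of the sets $\dd d$ for $d\in D$. Hence a cone over $Q$ on $\dd\bigvee D$ is the same as a compatible family of cones on the $\dd d$, which is ($\Omega$3).

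For ($\Omega$2), let $s\colon T\to F(x)$ and $t\colon T\to F(y)$ agree in $F(x\wedge y)$. Given $x'\ll x$ and $y'\ll y$, interpolate $x'\ll x''\ll x$ and $y'\ll y''\ll y$, and put $z=x''\wedge y''$. By naturality of $\eta$, equation~\eqref{e:eta}, and the inequality $z\leq x\wedge y$,
\[
\eta_z\,Q_{x'',z}\,p_{x,x''}\,s=F_{x,z}\,s=F_{y,z}\,t=\eta_z\,Q_{y'',z}\,p_{y,y''}\,t .
\]
As $\eta_z$ is monic, $p_{x,x''}s$ and $p_{y,y''}t$ agree in $Q(x''\wedge y'')$. By (P2), applied to $x'\ll x''$ and $y'\ll y''$, there is a unique arrow
\[
u_{x',y'}\colon T\to Q(x'\vee y')
\]
restricting to $p_{x,x'}s$ and $p_{y,y'}t$. By uniqueness, these arrows form a cone indexed by $\dd x\times\dd y$.

The monotone map $\dd x\times\dd y\to\dd(x\vee y)$ given by binary join is cofinal, because its image is directed with supremum $x\vee y$. Thus there is a unique $u\colon T\to F(x\vee y)$ such that $p_{x\vee y,\,x'\vee y'}\,u=u_{x',y'}$ for all $x',y'$. By the definition of $u_{x',y'}$, these equations say precisely that $u$ restricts to $s$ and $t$.
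\end{proof}

\begin{lemma}\label{l:morphisms}
Let $(F,\phi)$ be a dense pair, $G$ an $\Omega$-sheaf, and $\psi\colon A\to G(\top)$ an arrow. There is at most one morphism $(F,\phi)\to(G,\psi)$, and there is one if, and only if, $q_\phi\leq q_\psi$.
\end{lemma}
\begin{proof}
By orthogonality, $q_\phi(x)\leq q_\psi(x)$ if and only if there is $\beta_x\colon Q(x)\to G(x)$ with $\beta_xq_\phi(x)=\psi_x$. Such arrows are unique and natural in $x$, since each $q_\phi(x)$ is epic.

If $\alpha$ is a morphism, then $\beta_x=\alpha_xm_x$ has this property. Furthermore, for $x'\ll x$ we have $G_{x,x'}\alpha_x=\alpha_{x'}F_{x,x'}$, that is,
\begin{equation}\label{e:alpha}
G_{x,x'}\,\alpha_x=\beta_{x'}\,\pi_{x,x'} .
\end{equation}
This determines $\alpha_x$, because $G(x)\cong\lim_{x'\ll x}G(x')$.

Conversely, suppose that $\beta$ exists. By~\eqref{e:pi}, the right-hand sides of~\eqref{e:alpha} form a cone, and so they define $\alpha_x$. If $y'\ll y\leq x$, then both $\alpha_yF_{x,y}$ and $G_{x,y}\alpha_x$ restrict to $\beta_{y'}\pi_{x,y'}$ on $y'$. Hence $\alpha$ is natural. Finally, for $x\ll\top$ we have $G_{\top,x}\alpha_\top\phi=\beta_x\pi_{\top,x}\phi=\beta_xq_\phi(x)=\psi_x$, so $\alpha_\top\phi=\psi$.
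\end{proof}

We arrive at the main result.

\begin{theorem}\label{t:main}
Let $\C$ be a complete category with a proper factorisation system, $A$ an object of $\C$, and $L$ a continuous lattice. The assignment $(F,\phi)\mapsto q_\phi$ is an equivalence between the category of dense pairs and the preorder of patching maps $L^\op\to\E(A)$. It restricts to an equivalence
\[
\sSh(L,\C)\simeq\{\text{complete patching maps }L^\op\to\E(A)\}.
\]
\end{theorem}
\begin{proof}
The assignment is well defined by Proposition~\ref{p:sheaf-to-map}, fully faithful by Lemma~\ref{l:morphisms}, and essentially surjective by Proposition~\ref{p:map-to-sheaf}. In particular, every dense pair $(F,\phi)$ is isomorphic to the one constructed from $q_\phi$. For the latter pair, $\phi$ is the arrow $A\to\lim_{x\ll\top}Q(x)$. Thus $\phi$ is invertible exactly when $q_\phi$ is complete.
\end{proof}

Together with Lemma~\ref{l:regular}, this gives the statement announced in the Introduction.

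\begin{corollary}\label{c:exact}
Let $\C$ be complete and Barr-exact. The isomorphism classes of soft representations of $A$ over $L$ form a poset isomorphic to that of the maps $\theta\colon L^\op\to\Equiv A$ such that $\theta$ preserves all infima, $A\to\lim_{x\ll\top}A/\theta_x$ is invertible, and
\[
\theta_{x\wedge y}\leq\theta_{x'}\circ\theta_{y'}\qquad\text{whenever }x'\ll x\text{ and }y'\ll y .
\]
\end{corollary}

\begin{example}
The category of posets is not regular, but surjections and order embeddings form a proper factorisation system on it. The elements of $\E(A)$ correspond to the preorders on $A$ that extend its order. Patching maps are the families of such preorders $(\preceq_x)_{x\in L}$ that turn joins into intersections and whose symmetric parts satisfy (P2$'$). Indeed, factorisation through an order embedding can be tested on underlying sets.
\end{example}

\section{Patching Maps and $\K$-maps}\label{s:compact}
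In this section $\C$ is a complete regular category with directed colimits, $A$ is an object of $\C$, and $L$ is a continuous lattice. By Lemma~\ref{l:inf-sup}, $\RegEpi A$ has small infima and directed suprema.

\subsection{Passing to Scott-open filters}
For monotone maps $q\colon L^\op\to\RegEpi A$ and $H\colon\Scott(L)\to\RegEpi A$, define
\[
q^\sharp(k)=\bigvee_{x\in k}q(x),\qquad H^\flat(x)=\bigwedge_{k\ni x}H(k).
\]
If $(F,\phi)$ is a soft representation, then $q_\phi^\sharp(k)$ is the arrow $A\to\colim_{x\in k}F(x)$, by Proposition~\ref{p:soft-colim}. So $q^\sharp_\phi$ is the map associated with $(F,\phi)$ in \cite[Theorem~6.31]{AR}. The next lemma is an order-theoretic form of \cite[Proposition~6.9]{AR}.

\begin{lemma}\label{l:transfer}
The map $q^\sharp$ preserves directed suprema, and $H^\flat$ preserves codirected infima. If $q$ preserves codirected infima, then $q^{\sharp\flat}\cong q$. If $H$ preserves directed suprema, then $H^{\flat\sharp}\cong H$.
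\end{lemma}
\begin{proof}
The first sentence holds because directed suprema in $\Scott(L)$ are unions, and because a Scott-open filter containing a directed join contains one of its terms. If $x\in k\subseteq\up x'$, then
\[
q(x)\leq q^\sharp(k)\leq q(x')\qquad\text{and}\qquad H^\flat(x)\leq H(k)\leq H^\flat(x').
\]
By Lemma~\ref{l:filters}(a) and (c), it follows that
\[
q(x)\leq q^{\sharp\flat}(x)\leq\bigwedge_{x'\ll x}q(x')
\qquad\text{and}\qquad
\bigvee_{k'\ll k}H(k')\leq H^{\flat\sharp}(k)\leq H(k).
\]
Under the stated hypotheses, the outer terms of each chain are isomorphic.
\end{proof}

\begin{definition}
A monotone map $H\colon\Scott(L)\to\RegEpi A$ is a \emph{$\K$-map} if:
\begin{enumerate}[label=(H\arabic*)]
\item $H$ preserves finite infima and directed suprema;
\item $\ker H(k)\circ\ker H(l)=\ker\bigl(\bigvee_{x\in k,\,y\in l}H^\flat(x\wedge y)\bigr)$ for all $k,l\in\Scott(L)$.
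\end{enumerate}
It is \emph{complete} if the arrow from $A$ to the limit of the codomains of the $H(k)$ is invertible.
\end{definition}

\begin{lemma}\label{l:stable}
If $\ll$ respects binary meets and $H$ satisfies \textup{(H1)}, then \textup{(H2)} holds if, and only if, $H$ preserves binary suprema and its values pairwise ker-commute. If $L$ is stably continuous, the complete $\K$-maps are exactly the maps that preserve finite infima and arbitrary suprema and whose values pairwise ker-commute.
\end{lemma}
\begin{proof}
The supremum in (H2) is $H^{\flat\sharp}(k\vee l)\cong H(k\vee l)$, which gives the first assertion. If also $\top\ll\top$, then $\{\top\}$ is the least Scott-open filter. Completeness then means that $H(\{\top\})$ is invertible, i.e.\ that $H$ preserves the empty supremum.
\end{proof}

\begin{proposition}\label{p:K-to-patch}
If $H$ is a $\K$-map, then $H^\flat$ is a patching map, and $H^\flat$ is complete if and only if $H$ is.
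\end{proposition}
\begin{proof}
The map $H^\flat$ preserves codirected infima, and $H^\flat(\bot)=H(L)$ is a greatest element. By (H1) and Lemma~\ref{l:filters}(d),
\[
H^\flat(x)\wedge H^\flat(y)\cong\bigwedge_{k\ni x,\ l\ni y}H(k\cap l)\cong H^\flat(x\vee y).
\]
So (P1) holds. Given $x'\ll x$ and $y'\ll y$, choose $k,l$ with $x\in k\subseteq\up x'$ and $y\in l\subseteq\up y'$. Then (H2) yields (P2$'$):
\[
\ker H^\flat(x\wedge y)\leq\ker H(k)\circ\ker H(l)\leq\ker H^\flat(x')\circ\ker H^\flat(y').
\]
Finally, every $k$ contains some $x\ll\top$, and every $x\ll\top$ satisfies $k\subseteq\up x$ for some $k$. Hence the codirected families $(H(k))_k$ and $(H^\flat(x))_{x\ll\top}$ are mutually coinitial, and their codomains have the same limit under $A$.
\end{proof}

\begin{definition}
The object $A$ is \emph{tame over $L$} if $q^\sharp$ is a $\K$-map for every complete patching map $q\colon L^\op\to\RegEpi A$.
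\end{definition}

By Theorem~\ref{t:main}, Lemma~\ref{l:transfer} and Proposition~\ref{p:K-to-patch}, $A$ is tame over $L$ if, and only if, $(F,\phi)\mapsto q_\phi^\sharp$ is an equivalence
\begin{equation}\label{e:tame}
\sSh(L,\C)\simeq\{\text{complete $\K$-maps }\Scott(L)\to\RegEpi A\}.
\end{equation}
For stably continuous $L$, Lemma~\ref{l:stable} shows that this is precisely the equivalence of \cite[Theorem~6.31]{AR}.

\subsection{A sufficient condition}
Consider the following properties of $A$, where $f,g\in\RegEpi A$ are arbitrary and $(h_i)$ is any directed family in $\RegEpi A$:
\begin{enumerate}[label=(C\arabic*)]
\item $g\wedge\bigvee_ih_i\cong\bigvee_i(g\wedge h_i)$;
\item if $\ker h_i\leq\ker f\circ\ker g$ for all $i$, then $\ker(\bigvee_ih_i)\leq\ker f\circ\ker g$.
\end{enumerate}

\begin{theorem}\label{t:sufficient}
If $A$ satisfies \textup{(C1)} and \textup{(C2)}, then the equivalence~\eqref{e:tame} holds for every continuous lattice $L$.
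\end{theorem}
\begin{proof}
Let $q$ be a patching map. By Lemma~\ref{l:transfer}, $q^\sharp$ preserves directed suprema and $q^{\sharp\flat}\cong q$. Also, $q^\sharp(L)\cong q(\bot)$ is a greatest element. Note that $k\cap l=\{x\vee y\mid x\in k,\,y\in l\}$. Using (C1) twice, and then (P1), we get
\begin{equation}\label{e:meets}
q^\sharp(k)\wedge q^\sharp(l)\cong\bigvee_{x\in k,\,y\in l}\bigl(q(x)\wedge q(y)\bigr)\cong\bigvee_{x\in k,\,y\in l}q(x\vee y)\cong q^\sharp(k\cap l).
\end{equation}
This proves (H1).

For (H2), let $h=\bigvee_{x\in k,\,y\in l}q(x\wedge y)$. Since $h$ is above $q^\sharp(k)$ and $q^\sharp(l)$, we have $\ker q^\sharp(k)\circ\ker q^\sharp(l)\leq\ker h$. Given $x\in k$ and $y\in l$, choose $x'\in k\cap\dd x$ and $y'\in l\cap\dd y$. By (P2$'$),
\[
\ker q(x\wedge y)\leq\ker q(x')\circ\ker q(y')\leq\ker q^\sharp(k)\circ\ker q^\sharp(l).
\]
Now (C2) gives the reverse inequality for $\ker h$.
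\end{proof}

\begin{remark}\label{r:recover}
Suppose that directed colimits commute with finite limits in $\C$. Then they preserve binary products and monomorphisms, so (C1) follows from Lemma~\ref{l:inf-sup}. Further, $\ker(\bigvee_ih_i)$ is the colimit of the $\ker h_i$, which gives (C2). Hence Theorem~\ref{t:sufficient} contains \cite[Theorem~6.31]{AR}. Its hypothesis on $\C$ is strictly weaker, as Section~\ref{s:compord} will show.
\end{remark}

\subsection{A necessary and sufficient condition}
The test space in the next proof is modelled on Birkhoff's theorem that two chains in a modular lattice generate a distributive sublattice~\cite{Birkhoff}.

\begin{theorem}\label{t:sharp}
The following statements are equivalent:
\begin{enumerate}
\item $A$ is tame over every algebraic lattice.
\item $A$ is tame over $\Omega(Y)$ for every spectral space $Y$.
\item Whenever each member of a directed family $(f_i)$ in $\RegEpi A$ ker-commutes with $g\in\RegEpi A$, so does $\bigvee_if_i$, and $g\wedge\bigvee_if_i\cong\bigvee_i(g\wedge f_i)$.
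\end{enumerate}
\end{theorem}
\begin{proof}
It is clear that (1) implies (2).

Assume (3), and let $q$ be a patching map on an algebraic lattice. If $x,y$ are compact, then (P2$'$) and monotonicity give $\ker q(x\wedge y)=\ker q(x)\circ\ker q(y)$. So $q(x)$ and $q(y)$ ker-commute, with supremum $q(x\wedge y)$. The compact elements of a Scott-open filter are coinitial in it. Applying (3) first in $x\in k$ and then in $y\in l$, with $x,y$ compact, we see that $q^\sharp(k)$ and $q^\sharp(l)$ ker-commute and that \eqref{e:meets} holds. Their supremum is $\bigvee_{x\in k,\,y\in l}q(x\wedge y)$, so (H2) holds. The rest of (H1) follows as in Theorem~\ref{t:sufficient}. This proves~(1).

Assume (2). We first prove (3) when the index set $I$ is a chain. After adjoining a new least element, we may suppose that $I$ has a minimum $0$ with $f_0=\mathrm{id}_A$. Let $\bar I=I\cup\{\infty\}$, with $\infty$ on top, and let $f_\infty$ be a greatest element of $\RegEpi A$. Put
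\[
\alpha_i=\ker f_i,\qquad\beta=\ker g,\qquad\delta_i=\alpha_i\circ\beta=\ker(f_i\vee g)\qquad(i\in\bar I).
\]
Let $D=\{(i,j)\in\bar I^2\mid j\leq i\}$, with the opposite of the product order. This is a bounded distributive lattice, in which joins are coordinatewise minima and meets are coordinatewise maxima. Define
\[
e\colon D^\op\to\RegEpi A,\qquad e(i,j)=f_i\wedge(f_j\vee g),
\]
so that $\ker e(i,j)=\alpha_i\wedge\delta_j$. As the $\alpha_i$ and the $\delta_j$ form chains, $e$ sends finite joins in $D$ to infima. We claim that
\begin{equation}\label{e:two-chains}
\ker e(d\wedge d')=\ker e(d)\circ\ker e(d')\qquad\text{for all }d,d'\in D.
\end{equation}
The inclusion from right to left is clear, and so is equality for comparable elements. Taking converses if necessary, we may thus assume that $d=(i,j)$ and $d'=(i',j')$ with $j'<j\leq i<i'$. Then $d\wedge d'=(i',j)$. Let $(a,b)\in\alpha_{i'}\wedge\delta_j$. Locally, there is $c$ with $(a,c)\in\alpha_j$ and $(c,b)\in\beta$. We have $(a,c)\in\alpha_i\wedge\delta_j$ because $j\leq i$. Since $\alpha_j\leq\alpha_{i'}$ and $(a,b)\in\alpha_{i'}$, we also have $(c,b)\in\alpha_{i'}\wedge\beta\leq\alpha_{i'}\wedge\delta_{j'}$. This proves~\eqref{e:two-chains}.

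Let $L$ be the lattice of ideals of $D$, which by Stone duality is the frame of opens of a spectral space. Put $q(J)=\bigwedge_{d\in J}e(d)$ for $J\in L$. Then (P1) holds because $e$ sends finite joins to infima. If $J_1'\ll J_1$ and $J_2'\ll J_2$, there are $d_1\in J_1$ and $d_2\in J_2$ with $J_1'\subseteq\dn d_1$ and $J_2'\subseteq\dn d_2$. By~\eqref{e:two-chains},
\[
\ker q(J_1\cap J_2)\leq\ker e(d_1\wedge d_2)=\ker e(d_1)\circ\ker e(d_2)\leq\ker q(J_1')\circ\ker q(J_2').
\]
So $q$ is a patching map. It is complete because $\top\ll\top$ and $q(\top)\cong e(0,0)\cong\mathrm{id}_A$. By (2), $q^\sharp$ is a $\K$-map.

Now consider the Scott-open filters
\[
k=\{J\mid(i,i)\in J\text{ for some }i\in I\},\qquad l=\{J\mid(\infty,0)\in J\}.
\]
Their intersection consists of the ideals containing $(i,0)$ for some $i\in I$. Therefore
\[
q^\sharp(k)\cong\bigvee_{i\in I}f_i,\qquad q^\sharp(l)\cong g,\qquad q^\sharp(k\cap l)\cong\bigvee_{i\in I}(f_i\wedge g).
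\]
Conditions (H2) and (H1) give the two assertions in (3).

For an arbitrary directed set $I$, we use induction on its cardinality. A finite directed set has a maximum, so there is nothing to prove in that case. By Iwamura's lemma \cite[Theorem~1]{Markowsky}, an infinite directed set $I$ is the union of a chain of directed subsets $I_\xi$ of smaller cardinality. By the inductive hypothesis, $h_\xi=\bigvee_{i\in I_\xi}f_i$ ker-commutes with $g$, and $g\wedge h_\xi\cong\bigvee_{i\in I_\xi}(g\wedge f_i)$. It remains to apply the case of chains to $(h_\xi)$.
\end{proof}

\begin{corollary}\label{c:malcev}
Suppose that $\C$ is also Barr-exact and Mal'cev. The following statements are equivalent:
\begin{enumerate}
\item $A$ is tame over every continuous lattice.
\item $A$ is tame over $\Omega(Y)$ for every spectral space $Y$.
\item Binary meets distribute over directed joins in $\Equiv A$.
\end{enumerate}
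In particular, the equivalence of \textup{\cite[Theorem~6.31]{AR}} holds for all objects of a bicomplete Abelian category, and all stably continuous lattices, if and only if the category satisfies \textup{AB5}.
\end{corollary}
\begin{proof}
All pairs in $\RegEpi A$ ker-commute. Hence item (3) of Theorem~\ref{t:sharp} reduces to (C1), which is item (3) above. Condition (C2) is automatic, since $\ker f\circ\ker g=\ker(f\vee g)$. Now use Theorems~\ref{t:sufficient} and~\ref{t:sharp}. In an Abelian category, $\Equiv A$ is the lattice of subobjects of $A$, and the validity of (3) for all $A$ is Grothendieck's formulation of AB5 \cite[\S1.5]{Tohoku}.
\end{proof}

\begin{remark}
Outside the Barr-exact Mal'cev case, we have not determined whether the conditions of Theorem~\ref{t:sharp} imply tameness over all continuous lattices. Theorem~\ref{t:main} does not depend on this question.
\end{remark}

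\section{Examples}\label{s:examples}

\subsection{The dual of compact ordered spaces}\label{s:compord}
Let $\CompOrd$ be the category of compact ordered spaces and continuous monotone maps, and write $X_*$ for the object of $\CompOrd^\op$ corresponding to $X$. We use the following facts, for which see \cite{Nachbin,HNN,AR20}. The category $\CompOrd^\op$ is bicomplete and Barr-exact. The poset reflection of $\RegEpi X_*$ is the lattice of closed subsets of $X$ under reverse inclusion; let $\theta_C$ be the equivalence relation corresponding to a closed set $C$. The ordered interval $[0,1]$ is a regular cogenerator of $\CompOrd$. Finally, by Nachbin's extension theorem, every continuous monotone map from a closed subset of $X$ to $[0,1]$ extends to such a map on $X$.

Abbadini and Reggio conjectured in \cite[\S7.1]{AR} that directed colimits do not commute with finite limits in $\CompOrd^\op$. An elementary example, which may well be folklore, confirms this.

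\begin{example}\label{ex:not-exact}
Give $Z=[0,1]$ and $R_n=\{(s,t)\in Z^2\mid|s-t|\leq1/n\}$ the discrete order. The coequaliser of the projections $R_n\rightrightarrows Z$ is a point, since any two points of $Z$ are joined by finitely many steps of length at most $1/n$. The limit of the decreasing sequence $(R_n)$ is the diagonal, whose coequaliser is $Z$. So codirected limits do not commute with coequalisers in $\CompOrd$.
\end{example}

Nevertheless, Theorem~\ref{t:sufficient} applies. To see this, we need a version of \cite[Proposition~7.2]{AR} for three closed sets.

\begin{lemma}\label{l:three}
For closed sets $C_0,C_1,C_2\subseteq X$, the following statements are equivalent:
\begin{enumerate}
\item $\theta_{C_0}\leq\theta_{C_1}\circ\theta_{C_2}$.
\item If $u\leq v$, where one of $u,v$ is in $C_1$ and the other is in $C_2$, then there is $w\in C_0$ with $u\leq w\leq v$.
\end{enumerate}
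\end{lemma}
\begin{proof}
By the facts above, the functor $\CompOrd(-,[0,1])\colon\CompOrd^\op\to\mathsf{Set}$ is conservative and preserves finite limits and regular epimorphisms. It therefore preserves kernel pairs and composition of relations, and reflects inclusions. So (1) says that, whenever continuous monotone maps $a,b\colon X\to[0,1]$ agree on $C_0$, there is such a map $c$ with $c=a$ on $C_1$ and $c=b$ on $C_2$.

Assume (2). Taking $u=v$ shows that $C_1\cap C_2\subseteq C_0$, so $a|_{C_1}$ and $b|_{C_2}$ glue to a continuous function on $C_1\cup C_2$. If $u\in C_1$, $v\in C_2$ and $u\leq v$, then $a(u)\leq a(w)=b(w)\leq b(v)$ for $w$ as in (2). The other case is symmetric. Thus the glued function is monotone, and it extends to the required map $c$.

Suppose that (2) fails, say for $u\in C_1$ and $v\in C_2$ with $u\leq v$. Then $u,v\notin C_0$, and the closed sets $C_0\cap\up u$ and $C_0\cap\dn v$ are disjoint. The function with value $1$ on the first and $0$ on the second is continuous and monotone, so it extends to a continuous monotone $r\colon C_0\to[0,1]$. Extending $r$ by $u\mapsto1$, or by $v\mapsto0$, preserves continuity and monotonicity. Hence there are $a,b\colon X\to[0,1]$ extending $r$ with $a(u)=1$ and $b(v)=0$. No monotone $c$ agrees with $a$ at $u$ and with $b$ at $v$, so (1) fails.
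\end{proof}

For a compact ordered space $Y$, let $Y^\uparrow$ and $Y^\downarrow$ be the stably compact spaces given by its open upper sets and its open lower sets. An \emph{interpolating decomposition} of $X$ over $Y$ is a continuous map $\rho\colon X\to Y^\downarrow$ such that, whenever $u\leq v$ in $X$, there is $w$ with $u\leq w\leq v$ and $\rho(u),\rho(v)\leq\rho(w)$ \cite[Definition~7.3]{AR}. In \cite[\S7.1]{AR}, these decompositions are mapped injectively to isomorphism classes of soft sheaf representations. We can now show that every representation is obtained in this way.

\begin{theorem}\label{t:compord}
Every object $X_*$ of $\CompOrd^\op$ is tame over every continuous lattice. In particular, for each compact ordered space $Y$, the isomorphism classes of soft sheaf representations of $X_*$ over $Y^\uparrow$ are in bijection with the interpolating decompositions of $X$ over $Y$.
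\end{theorem}
\begin{proof}
Condition (C1) holds because binary unions of closed sets distribute over intersections. For (C2), let $(B_i)$ be a codirected family of closed sets, each satisfying item (2) of Lemma~\ref{l:three} in place of $C_0$. For $u\leq v$ as in that item, the closed sets $B_i\cap\up u\cap\dn v$ are non-empty and codirected. By compactness they have a common point, so $\bigcap_iB_i$ satisfies item (2) as well. Thus Theorem~\ref{t:sufficient} applies.

The category $\CompOrd^\op$ has no proper subterminal objects, since a non-empty space has at least two arrows to $[0,1]$. So $\Omega$-sheaves on $\Omega(Y^\uparrow)$ are ordinary sheaves. We have $\Scott(\Omega(Y^\uparrow))\cong\Omega(Y^\downarrow)$ and $\Equiv X_*\cong\Omega(X)$. By Lemma~\ref{l:stable} and sobriety of $Y^\downarrow$, complete $\K$-maps correspond to the continuous maps $\rho\colon X\to Y^\downarrow$ for which the image of $\rho^{-1}\colon\Omega(Y^\downarrow)\to\Equiv X_*$ consists of pairwise commuting relations. By \cite[Proposition~7.4]{AR}, these are exactly the interpolating decompositions.
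\end{proof}

\subsection{$\mathrm{C}^*$-algebras}
The category of (not necessarily unital) $\mathrm{C}^*$-algebras is bicomplete and semi-Abelian~\cite{GR}, hence pointed, Barr-exact and Mal'cev. The Gelfand dual of Example~\ref{ex:not-exact} shows that its directed colimits do not commute with equalisers. However, $\Equiv A$ is the lattice of closed ideals of $A$, which is isomorphic to the frame $\Omega(\Prim A)$. Corollary~\ref{c:malcev} and Lemma~\ref{l:stable} therefore give:

\begin{corollary}
Let $A$ be a $\mathrm{C}^*$-algebra and $Y$ a compact ordered space. The isomorphism classes of soft sheaf representations of $A$ over $Y^\uparrow$ are in bijection with the continuous maps $\Prim A\to Y^\downarrow$.
\end{corollary}

In other words, a soft sheaf of $\mathrm{C}^*$-algebras on a stably compact space amounts to a $\mathrm{C}^*$-algebra over the co-compact dual space, in the sense of~\cite{MN}.

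\subsection{Compact Abelian groups}
We now exhibit a soft representation that is accounted for by Theorem~\ref{t:main} but does not come from a $\K$-map. It is dual to a cosheaf of compactly supported sections, cf.\ \cite[\S V.1]{Bredon}.

Let $Y=\mathbb{N}\cup\{\infty\}$ be the convergent sequence, $N$ the discrete group of continuous maps $Y\to\mathbb{Z}$, and $A$ the Pontryagin dual of $N$. The quotients of $A$ correspond to the subgroups of $N$ under reverse inclusion. For $S\subseteq Y$, let $N_S$ consist of the functions vanishing outside $S$. For open $U$, let $q(U)$ be the quotient corresponding to $N_U$.

The support of an element of $N$ is clopen, so any open cover of it is refined by a finite clopen partition. This gives (P1). Condition (P2$'$) says that $N_{U'}\cap N_{V'}\subseteq N_{U\cap V}$, which is clear, and $q$ is complete because $N_Y=N$. Thus $q$ defines a soft sheaf representation of $A$ over $Y$.

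For closed $K\subseteq Y$, the quotient $q^\sharp(K)$ corresponds to $\bigcap_{U\supseteq K}N_U=N_K$. Let $K$ consist of $\infty$ and the even numbers, and $K'$ of $\infty$ and the odd numbers. Every element of $N_K+N_{K'}$ vanishes at $\infty$, whereas $N_{K\cup K'}=N$. So $q^\sharp$ does not preserve binary infima, and $A$ is not tame over $\Omega(Y)$.

\subsection{Algebras over locally compact spaces}
For finitary algebras, directed joins of congruences are unions. Theorem~\ref{t:sufficient} and the Hofmann--Mislove theorem then extend \cite[Theorem~3.10]{GvG} to all locally compact sober spaces.

\begin{corollary}\label{c:algebras}
Let $A$ be an algebra in a finitary variety and $Y$ a locally compact sober space. The isomorphism classes of soft representations of $A$ over $\Omega(Y)$ are in bijection with the families of congruences $(\theta_K)$, indexed by the compact saturated subsets of $Y$, such that:
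\begin{enumerate}[label=(\alph*)]
\item $K\mapsto\theta_K$ sends finite unions to intersections, and codirected intersections to unions;
\item $\theta_K\circ\theta_{K'}=\bigcup_{U\supseteq K,\ V\supseteq K'}\ \bigcap_{K''\subseteq U\cap V}\theta_{K''}$, where $U$ and $V$ range over open sets;
\item $A\to\lim_KA/\theta_K$ is an isomorphism.
\end{enumerate}
\end{corollary}

If $\ll$ respects binary meets, for instance when $Y$ is Hausdorff, then (b) reduces to $\theta_K\circ\theta_{K'}=\theta_{K\cap K'}$ by Lemma~\ref{l:stable}. In general this simpler identity is false, even when $K\cap K'$ is compact.

\begin{example}
Glue two copies of $[-1,1]$ along the complement of $0$. The result is a compact, locally compact, sober $T_1$ space $Y$ with two origins $0_1,0_2$, and it has an open projection $\rho\colon Y\to[-1,1]$. Let $F$ be the sheaf of rings of continuous real functions on $Y$. Then $F(U)\cong\mathrm{C}(\rho(U),\mathbb{R})$, so $F$ is soft by the Tietze extension theorem. For $K=\{0_1\}$ and $K'=\{0_2\}$, both $\theta_K$ and $\theta_{K'}$ identify exactly the functions with the same germ at $0$. Hence $\theta_K\circ\theta_{K'}$ is a proper congruence, while $\theta_{K\cap K'}=\theta_\emptyset$ is the total one.
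\end{example}

\end{document}
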